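# The structure of $\mathbb F_p$-vector spaces of logarithmic differential forms on the projective line

Claude

*Autonomous unpublished manuscript*

**Abstract.** A space $L_{m+1,n}$ is an $n$-dimensional $\mathbb F_p$-space of logarithmic forms on $\mathbb P^1$ whose non-zero elements vanish only at $\infty$, to order $m-1$. For $n\ge4$ and $p\ge 83$ we prove a structure theorem valid for every $m$. It describes all proper subspaces of these spaces explicitly, and it classifies the spaces completely when $m+1<(p-1)p^{2n-3}$. For all odd $p$ and all $n\ge2$, we also show that spaces $L_{m+1,n}$ exist whenever $m+1$ is a large multiple of $p^n$. We apply this to equidistant liftings of $(\mathbb Z/p\mathbb Z)^n$-actions.

## Introduction

Let $k$ be an algebraically closed field of odd characteristic $p$, and let $n\ge2$. Pagot [Pa] introduced the spaces $L_{m+1,n}$ because they govern actions of $(\mathbb Z/p\mathbb Z)^n$ on the open $p$-adic disc with equidistant branch locus. He showed that $m+1=\lambda p^{n-1}$ for an integer $\lambda$. The problem is to describe these spaces and to find the possible $\lambda$.

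The *standard* spaces, which come from Matignon's construction [Ma], have $\lambda=p-1$. They and their pull-backs by étale covers of $\mathbb A^1$ led Pagot to conjecture that $p-1$ always divides $\lambda$ [Pa, §2.3]. He settled $n=2$, $\lambda\le3$. Matignon, Pagot and Turchetti [MPT] settled $\lambda=1$ for all $n$, and the cases $\lambda=4$ and $p>3\lambda$ for $n=2$. They also found counterexamples to the conjecture for $(p,n)=(3,2)$. These classification results all require $\lambda$ to be small. Our main theorem has no hypothesis on $\lambda$.

For a vector $X\in k(z)^n$, let $X_j$ be obtained by raising its coordinates to the power $p^j$. Define the Moore determinant $\Delta(X)$ and the vector $X^*$ by
$$\Delta(X)=\det(X_0,\dots,X_{n-1}),\qquad X^*\cdot S=\det(S,X_0,\dots,X_{n-2}).$$
Call $Z\in k[z]^n$ *balanced* if the polynomials $v\cdot Z$, for $v\in\mathbb F_p^n\setminus\{0\}$, are non-zero and of the same degree. For such a $Z$ put
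$$a=Z^*,\qquad D=\Delta(Z),\qquad E=a\cdot Z'.$$
A pair $(Z,y)$ with $y\in k[z]$ is *admissible* if
$$Dy'-D'y+Ey^p=D^2\tag{$*$}$$
and $D$ divides $a_1-y^{p-1}a$. Let $\Omega(Z,y)$ be the $\mathbb F_p$-span of the coordinates of
$$\omega(Z,y)=\sum_{v\in\mathbb F_p^n}v\,\frac{d(y-v\cdot a)}{y-v\cdot a}.$$

**Theorem 0.1.**

1. *If $(Z,y)$ is admissible, then $\Omega(Z,y)$ is an $L_{\lambda p^{n-1},n}$ with $\lambda=(p-1)\deg y-p^{n-1}\deg Z$.*
2. *If $n\ge4$ and $p\ge83$, every space $L_{m+1,n}$ is of this form.*

We call the space *elementary* when $Z'=0$. Equation $(*)$ then reads $y'=D$, so the elementary spaces are given by
$$Z=X_1,\qquad y=z\,\Delta(X)^p+b^p,\qquad b^{p-1}X^*\equiv (X^*)_1 \pmod{\Delta(X)},\tag{$**$}$$
with $X$ balanced and $b\in k[z]$. Constant vectors $X$ give the standard spaces and their étale pull-backs.

**Theorem 0.2.** *Let $n\ge4$ and $p\ge83$.*

1. *Every proper subspace of dimension at least $2$ of an $L_{m+1,n}$ is elementary.*
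2. *Suppose $\lambda<(p-1)p^{n-2}$. Then every $L_{\lambda p^{n-1},n}$ is an étale pull-back of a standard space. One exists if and only if $\lambda=p-1$ or $p(p-1)$ divides $\lambda$.*

Pagot's conjecture therefore holds in this range. For larger $\lambda$ it fails for every odd $p$ and every $n\ge2$.

**Theorem 0.3.** *An elementary $L_{\lambda p^{n-1},n}$ exists if and only if*
$$\lambda=(p-1)j+p\,(p^n-p^{n-1}-1)\,d,$$
*where $d\ge0$ and $j$ is $1$ or a positive multiple of $p$. In particular, an $L_{m+1,n}$ exists whenever $p^n$ divides $m+1$ and $m+1\ge p^{2n+1}$.*

Putting $p=2$ in this formula gives the values of $\lambda$ constructed in [MPT] in characteristic $2$.

To prove Theorem 0.1(2), we turn the Cartier condition into a Thue equation of degree $p-2$ over $k[z]$. We then differentiate it, an idea that goes back to Kolchin and Osgood in Diophantine approximation over function fields (see [Os]). The derivative yields a binary form of small height with too many multiple roots in its fibres, and this forces the Thue equation to degenerate.

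The existence problem is not solved in full. We do not know whether admissible pairs with $Z'\ne0$ exist for $n\ge4$. If they do not, Theorem 0.3 lists all possible $\lambda$ for $n\ge4$ and $p\ge83$.

## 1. Presentation of the problem

### 1.1. Moore determinants

Put $R=k[z]$, $K=k(z)$ and $[r]=1+p+\dots+p^{r-1}$. We write $\sim$ for equality up to a factor in $k^*$. The *degree* of a vector or form with coefficients in $R$ is its degree in $z$. It is *primitive* if its coefficients have no common zero.

By Moore's formula [Go, §1.3], $\Delta(X)$ is, up to $\mathbb F_p^*$, the product of the $v\cdot X$ over the lines $\mathbb F_pv$ of $\mathbb F_p^n$. For $\phi\in\mathbb F_p^n\setminus\{0\}$, the same holds for $\phi\cdot X^*$ with the lines of $\phi^\perp$. If $X$ is balanced, then so is $X^*$, and the leading vectors of $X_0,\dots,X_{n-1}$ are independent. We have
$$X^*\cdot X_{n-1}=(-1)^{n-1}\Delta(X),\qquad (X^*)_1\cdot X=\Delta(X),\qquad \Delta(X^*)=\pm\Delta(X)^{[n-1]}.\tag1$$
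The last identity (see [FM]) holds because the matrix $\big((X^*)_i\cdot X_{n-1+j}\big)_{0\le i,j<n}$ is triangular.

The following description is due to Pagot for $n=2$ and to [MPT] in general.

**Proposition 1.1.** *Suppose that the coordinates of $w\,dz$ are logarithmic. They form a basis of an $L_{\lambda p^{n-1},n}$ if and only if $w=Q^*/\Delta(Q)$ with $Q\in R^n$ balanced of degree $\lambda$. In that case $Q^*$ is primitive.*

*Proof.* If $w=Q^*/\Delta(Q)$, then $\phi\cdot w\sim1/\prod_{\phi\cdot v=1}(v\cdot Q)$, which proves sufficiency. The poles are simple, so the $v\cdot Q$ attached to distinct lines are coprime. Hence $Q^*$ is primitive.

Conversely, let $P$ be the squarefree polynomial whose roots are all the poles. Each root is a pole for $p^{n-1}$ lines of the space. Thus $\Delta(w)\sim P^{-p^{n-1}}$ and $\deg P=\lambda[n]$. The same argument for the subspace $v^\perp$ gives $v\cdot w^*\sim P_v^{-p^{n-2}}$, where $P_v$ divides $P$ and has degree $p\lambda[n-1]$.

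It follows that $P^{p^{n-2}}w^*=Q_{n-2}$ with $Q$ balanced of degree $\lambda$. Then $w\cdot Q_j=0$ for $0\le j\le n-2$, and $w\cdot Q_{n-1}\in k^*$. It remains to rescale $Q$. $\square$

### 1.2. The Cartier condition as a Thue equation

Here and in §2.2, we assume $n\ge4$ and $p\ge83$, and $Q$ is attached to an $L_{\lambda p^{n-1},n}$. Put
$$\mu=\lambda[n-2]\ge(p+1)\lambda,\qquad h=p^{n-2}\lambda=(p-1)\mu+\lambda,\qquad H=Q^*.$$
The vectors $Q_0,\dots,Q_{n-2}$ are independent at every point of $\mathbb P^1$, using leading vectors at $\infty$. So for $r\le n-2$ the multivector $N_r=Q_0\wedge\dots\wedge Q_r$ is primitive of degree $\lambda[r+1]$. In particular $\deg H=h+\mu$.

We also regard a vector $X$ as the linear form $X(S)=X\cdot S$. The linear forms vanishing on $Q_0,\dots,Q_{n-3}$ make up a subbundle $\mathcal E\subset\mathcal O^n_{\mathbb P^1}$ of rank $2$ and degree $-\mu$. It has a basis $\sigma,\tau$ over $R$ with independent leading vectors and degrees $\alpha\le\beta$, where $\alpha+\beta=\mu$. Put
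$$\langle S,T\rangle=\sigma(S)\tau(T)-\tau(S)\sigma(T)\sim\det(Q_0,\dots,Q_{n-3},S,T),$$
$$A=\sigma_1(Q),\quad B=\tau_1(Q),\quad W=AB'-A'B,\quad \xi=\sigma(Q_{n-2}),\quad \zeta=\tau(Q_{n-2}).$$
Then
$$H\sim\xi\tau-\zeta\sigma\sim A\tau_1-B\sigma_1,\qquad \Delta(Q)\sim A\zeta^p-B\xi^p,\qquad W\sim H(Q').\tag2$$
In particular $A$ and $B$ are coprime.

The *order* of a form in $R[\sigma,\tau]\subset R[S]$ is its degree in $S$. A form vanishing at $Q_{n-2}$ is divisible by $H$. This gives a uniqueness principle:

**(U)** *Two forms in $R[\sigma,\tau]$ of the same order and of degree $<h+\mu$ that agree at $Q_{n-2}$ are equal.*

Let $\mathcal C$ be the Cartier operator. Define $c_i\in R$ and $\gamma$ by
$$c_i\,dz=\mathcal C(A^{p-i}B^i\,dz),\qquad \gamma=\sum_{i=1}^{p-1}c_i\,\sigma^{i-1}\tau^{p-1-i}.$$
We have $\deg c_i\le(p-i)\alpha+i\beta+\lambda$, so $\deg\gamma\le h$.

For a form $F=\sum f_j\sigma^{d-j}\tau^j$, put $F^\sharp=\sum f_j^pA^{d-j}B^j\in R$. Then $\deg F^\sharp\le p\deg F+d\lambda$. For $x\in k$, write $F|_x$ for the specialization of $F$ at $z=x$, and put
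$$\ell_x=A(x)^{1/p}\,\tau|_x-B(x)^{1/p}\,\sigma|_x.$$

**Proposition 1.2.**

1. *We have $\gamma(Q_{n-2})\in k^*$ and $\gamma^\sharp=W^{p-1}$.*
2. *The polynomial $W$ is non-zero, and its zeros have multiplicity at most $p-2$.*
3. *At a simple zero $x$ of $W$, the factor $\ell_x$ has multiplicity exactly $(p-1)/2$ in $\gamma|_x$.*

*Proof.* Expanding $(A\zeta^p-B\xi^p)^{p-1}$ gives
$$\mathcal C\Big(\frac{A\tau_1-B\sigma_1}{A\zeta^p-B\xi^p}\,dz\Big)=\gamma(Q_{n-2})\,\frac{\xi\tau-\zeta\sigma}{A\zeta^p-B\xi^p}\,dz.$$
Since $\mathcal C$ fixes $H\,dz/\Delta(Q)$, relation (2) gives $\gamma(Q_{n-2})\in k^*$. In particular $A,B\ne0$, and $\gamma|_x\neq0$ for every $x$.

Put $t=B/A$ and $\partial=d/dz$, and let $s$ be an indeterminate with $\partial s=0$. Since $c_i^p=-\partial^{p-1}(A^{p-i}B^i)$,
$$\sum_i c_i^p\,s^{p-1-i}=-A^p\,\partial^{p-1}\big((t-s)^{p-1}\big).\tag3$$
At $s=t$ the right side is $A^p(t')^{p-1}$. This gives $\gamma^\sharp=W^{p-1}$.

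Let $x\in k$. By symmetry, assume $A(x)\ne0$. Let $e$ be the order of $t-t(x)$ at $x$. The value of (3) at $x$ is $A(x)^p$ times the coefficient of $(z-x)^{p-1}$ in
$$\sum_i\big(t-t(x)\big)^i\big(s-t(x)\big)^{p-1-i}.$$
It is non-zero, so $e\le p-1$, and $W$ vanishes to order $e-1$. If $e=2$, the largest $i$ that contributes is $(p-1)/2$, which proves the last assertion. $\square$

Since $t\notin K^p$, and since $t-t(x)$ has a double zero at a simple zero $x$ of $W$, we also obtain:

**(V)** *If $F\ne0$ has order $<p$, then $F^\sharp\ne0$. If $x$ is a simple zero of $W$ and $\ell_x$ has multiplicity $i$ in $F|_x$, then $F^\sharp$ vanishes at $x$ to order exactly $2i$ when $2i<p$, and at least $p$ otherwise.*

### 1.3. A lemma on multiple roots

Let $G$ be a binary form over $R$. Suppose that $G|_x$ has a root of multiplicity exactly $\nu<p$. Then $\nu$ roots of $G$, counted with multiplicity, specialize to it. We call the root *persistent* if these all coincide. In that case $G$ is divisible by the $\nu$-th power of a linear form over $k[[z-x]]$.

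**Lemma 1.3.** *Let $G$ have order $d$ and coefficients of degree at most $e$. There are at most $4de/\nu$ points $x$ where $G|_x$ has a non-persistent root of multiplicity $\nu$.*

*Among them, at most $4de/(p\nu)$ have the further property that an invertible linear change of variables over $k[[z-x]]$ puts the coefficients of $G$ in $k[[(z-x)^p]]$.*

*Proof.* Write $G=\prod L_i^{m_i}$ over a finite extension of $K$, with the $L_i$ linear and pairwise non-proportional. At a place $w$ of this extension, normalized to extend a valuation of $K$, put
$$\delta_w(i,j)=w(\det(L_i,L_j))-w(L_i)-w(L_j)\ge0,$$
where $w(L_i)$ is the least valuation of a coefficient. Weight the places so that those above each point have total weight $1$.

By the product formula, the weighted sum of the $\delta_w(i,j)$ is $\mathrm{ht}(L_i)+\mathrm{ht}(L_j)$. Heights are non-negative, and $\sum m_i\,\mathrm{ht}(L_i)\le e$ by Gauss's lemma. So the weighted sum over $w$ of $\sum_{i\ne j}m_im_j\,\delta_w(i,j)$ is at most $2de$.

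Suppose that $q\ge2$ distinct roots, of total multiplicity $\nu$, specialize to one root at $x$. As $\nu<p$, each is separable of degree at most $q$ over $k((z-x))$. Thus $\delta_w(i,j)\ge1/q$ for any two of them. Moreover $\sum_{i\ne j}m_im_j\ge\nu(q-1)$ for these roots. Hence $x$ contributes at least $\nu/2$.

Under the further hypothesis, argue over $k(((z-x)^p))$. Then $\delta_w(i,j)\ge p/q$, and $x$ contributes at least $p\nu/2$. $\square$

## 2. Results and applications

### 2.1. The spaces $\Omega(Z,y)$

Here $p$ is any odd prime and $n\ge2$.

**Proposition 2.1.** *Let $Z$ be balanced and $y\in R$. Put*
$$\kappa=\frac{Dy'-D'y+Ey^p}{D^2},\qquad Q=\frac{a_1-y^{p-1}a}{D}.$$
*Then $(yQ)'=\kappa a_1$ and $Q^*\cdot a=\pm1$. If $\kappa\ne0$, then $\omega(Z,y)=\pm\kappa\,Q^*dz/\Delta(Q)$.*

*Proof.* Pairing with $Z_0,\dots,Z_{n-1}$ shows that $Da'-D'a+Ea_1=0$. The first identity follows by differentiating $yQ=(y/D)a_1-y^p(a/D)$. By (1),
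$$Q^*\cdot a=\det(a,Q_0,\dots,Q_{n-2})=\Delta(a)/D^{[n-1]}=\pm1.$$

Suppose $\kappa\ne0$. Each $y_v=y-v\cdot a$ satisfies $Dy_v'-D'y_v+Ey_v^p=\kappa D^2$, and so is non-zero. A polynomial function of degree $<n(p-1)$ on $\mathbb F_p^n$ has sum zero. Thus $\sum v=\sum v\,y_v^{p-1}=0$, and
$$\omega(Z,y)=w\,dz,\qquad w=\kappa D\sum_v v/y_v.$$

The polynomial $\prod_v(T-y_v)$ is a translate of an additive polynomial. Its derivative in $T$ is $\pm\Delta(a)^{p-1}=\pm D^{p^{n-1}-1}$. Expanding its logarithmic derivative at $T=\infty$ gives
$$\sum_vy_v^i=0\quad(0\le i<p^n-1),\qquad\sum_vy_v^{p^n-1}=\pm D^{p^{n-1}-1}.$$
Since $v\cdot Q=-(y_v^p-y^{p-1}y_v)/D$, we get
$$w\cdot Q_j=0\quad(0\le j\le n-2),\qquad w\cdot Q_{n-1}=\pm\kappa.\tag4$$
Finally, $D\,v\cdot Q=\prod_{c\in\mathbb F_p}(v\cdot a-cy)\ne0$ for $v\neq0$. So $\Delta(Q)\ne0$, and (4) determines $w$. $\square$

*Proof of Theorem 0.1(1).* Let $y$ satisfy $(*)$, and put $\delta=\deg Z$. Then $\deg D=[n]\delta$, $\deg a=[n-1]\delta$ and $\deg E<([n-1]+1)\delta$.

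If $E=0$, then $(y/D)'=1$, so $\deg y>\deg D$. If $E\ne0$, then $\deg y\le\deg D$, since otherwise $Ey^p$ would dominate all other terms of $(*)$. In that case $\deg(Ey^p)=2\deg D$, which gives
$$p\deg y>\big((2p-1)[n-1]+1\big)\delta.\tag5$$

In both cases $\deg y>\deg a$. For an admissible pair, $Q$ is therefore a balanced polynomial vector of degree $(p-1)\deg y-p^{n-1}\delta$. Propositions 2.1 and 1.1 finish the proof. $\square$

*Remark 2.2.* If $y$ satisfies $(*)$ and $\Omega(Z,y)$ is an $L_{m+1,n}$, then $(Z,y)$ is admissible. Indeed, after taking $p^j$-th roots, equations (4) determine $Q$ from $w$ up to sign. So $Q$ is polynomial by Proposition 1.1.

### 2.2. Proof of the main result

We prove Theorem 0.1(2), with the notation of §1.2. A prime on an element of $R[S]$ means that its coefficients are differentiated. Let $\nabla_X$ be the derivative with respect to $S$ in the direction $X$, and put
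$$\nabla=\nabla_{Q'},\qquad J=\langle Q',Q''\rangle,\qquad\rho=(p-3)/2.$$
Steps 1 to 4 show that $J=0$.

**Step 1. The derivative of $\gamma$.** We claim that
$$\gamma'=f\sigma_1+g\tau_1,\qquad\deg f\le h-p\alpha,\quad\deg g\le h-p\beta,\tag6$$
with $f,g\in R[\sigma,\tau]$ of order $p-3$.

Let $\mathcal E_1=\mathcal O(-p\alpha)\oplus\mathcal O(-p\beta)$ be the bundle with basis $\sigma_1,\tau_1$. It consists of the linear forms vanishing on $Q_1,\dots,Q_{n-2}$. Locally on $\mathbb P^1$, the linear forms vanishing on $Q_1,\dots,Q_{n-3}$ have a basis $X,Y,T$ with $\mathcal E=\langle Y,T\rangle$ and $\mathcal E_1=\langle X,T\rangle$.

Multiplication identifies $\mathrm{Sym}^{p-3}\mathcal E\otimes\mathcal E_1$ with a subbundle of $\mathrm{Sym}^{p-2}\mathcal O^n$. This subbundle is spanned by the monomials in $X,Y,T$ of degree at most $1$ in $X$, other than $Y^{p-2}$.

Now $\sigma'$ and $\tau'$ vanish on $Q_1,\dots,Q_{n-3}$, so $\gamma'$ is a form in $X,Y,T$ of degree at most $1$ in $X$. Also $\gamma'(Q_{n-2})=(\gamma(Q_{n-2}))'=0$. Hence $\gamma'$ lies in this subbundle. It has degree at most $h$, which proves (6).

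Put $\eta=\lambda+2\alpha-\beta$. By (6), the coefficient of $\sigma^{p-3-j}\tau^j$ has degree at most
$$\eta-j(\beta-\alpha)\ \text{ in } g,\qquad \eta+(p-j)(\beta-\alpha)\ \text{ in } f.\tag7$$
Differentiating $\nabla_Q\gamma=0$ gives
$$\nabla\gamma=-(Af+Bg).\tag8$$

**Step 2. If $J\ne0$, then $W$ has many simple zeros.** We assume $J\ne0$ until the end of Step 4.

Up to the same constant, $W=\langle Q_{n-2},Q'\rangle$ and $W'=\langle Q_{n-2},Q''\rangle$. The Plücker relation gives
$$J\,H\sim W'\langle Q',\cdot\rangle-W\langle Q'',\cdot\rangle.$$
Comparing degrees, $\deg W\ge(h+\mu)-(\mu+\lambda)=(p-1)\mu$. Since $H$ is primitive, $\mathrm{ord}_xJ\ge\mathrm{ord}_xW-1$ for all $x\in k$.

Let $\mathcal P$ be the set of zeros of $W$ at which $J\ne0$. They are simple zeros. As $\deg J\le\mu+2\lambda$,
$$|\mathcal P|\ge\deg W-2\deg J\ge(p-4)\mu.$$

Let $x\in\mathcal P$. Modulo $Q_0(x),\dots,Q_{n-3}(x)$, the vector $Q'(x)$ is a non-zero multiple of $Q_{n-2}(x)$. The form $\gamma|_x$ does not vanish there, so $\ell_x(Q'(x))\ne0$. Consequently $\ell_x$ is not proportional to $H|_x$, and its multiplicities in $\gamma|_x$, $\nabla\gamma|_x$ and $\nabla^2\gamma|_x$ are exactly $\rho+1$, $\rho$ and $\rho-1$.

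**Step 3. The case $g=0$ is impossible.** A point of $\mathcal P$ where $A$ vanishes is a multiple zero of $A$. There are at most $p\mu/4+\lambda/2$ such points.

At any other $x\in\mathcal P$, the hyperplane $\sigma_1|_x=0$ does not contain $Q(x)$. We can therefore choose $X,Y\in R^n$ with $\sigma(X)=\sigma(Y)=0$ and $\langle X_1,Y_1\rangle(x)\ne0$. If $g=0$, then by (6) the binary form $(s,s^*)\mapsto\gamma(sX_1+s^*Y_1)$ has coefficients in $k[z^p]$.

Apply the second part of Lemma 1.3 to $\gamma$, with $d=p-2$, $e=(p+1)\mu$ and $\nu=\rho+1$. The root $\ell_x$ is non-persistent for at most $8\mu$ of these points. So it is persistent for at least one.

Thus $\gamma$ has a root of multiplicity $\rho+1>(p-2)/2$. This root is unique and separable, hence defined over $K$. Write $\gamma=U^{\rho+1}G$ with $U\in\mathcal E$ primitive and $G\in R[\sigma,\tau]$ of order $\rho$.

Both $G$ and $U^\rho$ have degree at most $h$, and both take a value in $k^*$ at $Q_{n-2}$. By (U), $\gamma\sim U^{p-2}$. This contradicts Proposition 1.2(3).

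**Step 4. The case $g\ne0$ is impossible.** If $g\ne0$, then $\eta\ge0$ by (7). Hence $\alpha\ge(\mu-\lambda)/3\ge\mu/4$. Consider
$$F=f\sigma^p+g\tau^p,$$
which has order $2p-3$ and degree at most $h$.

Let $x\in\mathcal P$. The local computations below are symmetric in $\sigma$ and $\tau$, so we assume $A(x)\neq0$. By (8),
$$AF+\sigma^p\,\nabla\gamma=Ag\,(\tau^p-t\sigma^p),\qquad t\equiv t(x)\pmod{(z-x)^2}.\tag9$$
So $\ell_x$ has multiplicity exactly $\rho$ in $F|_x$.

*(a) The coefficients of $F$ in $\sigma,\tau$ have degree at most $2\mu$.* Suppose that $\sigma^{\rho+1}$ divides $g$. Then $F=\sigma^{\rho+1}G$, and $\ell_x$ has multiplicity exactly $\rho$ in $G|_x$ for every $x\in\mathcal P$. By (V),
$$(p-3)(p-4)\mu\le\deg G^\sharp\le p\big(h-(\rho+1)\alpha+2\lambda\big)\le p^2\mu-p(\rho+1)\mu/4.$$
This gives $\rho+1\le28$, which is false.

So $g$ has a non-zero coefficient with $j\ge\rho$, and (7) gives $\rho(\beta-\alpha)\le\eta\le\lambda+\mu/2$. Therefore $\eta\le\frac34\mu$ and $p(\beta-\alpha)\le\frac54\mu$. Assertion (a) now follows from (7).

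By Lemma 1.3, the root $\ell_x$ of $F|_x$ is non-persistent for at most $16(2p-3)\mu/(p-3)\le33\mu$ points of $\mathcal P$. It is persistent for at least $(p-37)\mu$ of them.

*(b) At a persistent point $x$, $\ell_x^{\rho-1}$ divides $\nabla f|_x$ and $\nabla g|_x$.* The form $F$ is divisible by $L^\rho$, where $L=\tau-s\sigma$ with $s\in k[[z-x]]$ and $s(x)^p=t(x)$. We have $\tau^p-t\sigma^p\equiv L^p$ modulo $(z-x)^2$. So (9) gives
$$\nabla\gamma\in\big(L^\rho,(z-x)^2\big).$$
Hence $\ell_x^{\rho-1}$ divides $(\nabla\gamma)'|_x$ in $k[S]$. Since $(\nabla\gamma)'=\nabla(\gamma')+\nabla_{Q''}\gamma$, it also divides $\nabla(\gamma')|_x$.

By (6) and (8),
$$A\gamma'=-\sigma_1\nabla\gamma+g\,(A\tau_1-B\sigma_1).$$
Apply $\nabla$ and specialize at $x$. We have $\nabla(A\tau_1-B\sigma_1)=W$, which vanishes at $x$. So $\ell_x^{\rho-1}$ divides $(H\,\nabla g)|_x$, and hence $\nabla g|_x$. By (8), it also divides $\nabla f|_x$.

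*(c) Conclusion.* By (V), each of $(\nabla f)^\sharp$ and $(\nabla g)^\sharp$ has at least $(p-5)(p-37)\mu$ zeros, counted with multiplicity. Since $p(\beta-\alpha)\le\frac54\mu$, their degrees are at most
$$p(h-p\alpha+2\lambda)\le p^2\mu/2.$$
For $p\ge83$ we have $(p-5)(p-37)>p^2/2$. So both polynomials vanish, and $\nabla f=\nabla g=0$ by (V). Then (8) gives $\nabla^2\gamma=0$, contrary to Step 2.

We have proved that $J=0$.

**Step 5. The form $\gamma$ is a power of a linear form.** We first record a fact that will be used twice.

**(W)** *Let $0\le r\le n-3$, and suppose $N_r\wedge Q'\wedge Q''=0$. Then $N_r\wedge Q'=WM$, where $M$ has coordinates in $k[z^p]$.*

Indeed, $N_r\wedge Q'$ is non-zero because $W\neq0$, and its derivative $N_r\wedge Q''$ is proportional to it. So it equals $W_0M$, with $W_0\in R$ and $M$ primitive with coordinates in $k[z^p]$. Wedging with $Q_{r+1},\dots,Q_{n-2}$ shows that $W/W_0\in k[z^p]$. By Proposition 1.2(2), this quotient is constant.

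Since $J=0$, (W) applies with $r=n-3$. It gives $U\in R^n$ with
$$U'=0,\qquad U\cdot Q_i=0\quad(0\le i\le n-3),\qquad U\cdot Q_{n-2}=1,\tag{10}$$
and $u:=\deg U\le\mu+\lambda$. As $(p-2)(\mu+\lambda)<h+\mu$, principle (U) gives $\gamma\sim U^{p-2}$.

Then $W^{p-1}=\gamma^\sharp\sim(U_1\cdot Q)^{p-2}$. So there is $y\in R$ with
$$U_1\cdot Q=(-1)^ny^{p-1},\qquad W\sim y^{p-2}.\tag{11}$$
By (10), the leading vector of $U$ is proportional to that of $Q^*$. Thus $U$ is balanced, and (1) gives $(p-1)\deg y=pu+\lambda$. In particular $u<\deg y$.

**Step 6. We have $U=Z_{n-2}$ for some $Z\in R^n$.** Suppose $U=X_j$ with $X\in R^n$ and $1\le j\le n-3$. This holds for $j=1$ by (10). By induction it suffices to show that $X'=0$.

Put $r=n-3-j$. Relations (10) become
$$X_i\cdot Q_l=0\quad(i-j\le l\le i+r),\qquad X_i\cdot Q_{i+r+1}=1.\tag{12}$$
We first show that
$$(p-3)\deg y\le3\lambda[r+1].\tag{13}$$
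If $N_r\wedge Q'\wedge Q''=0$, this follows from (W) and (11).

Otherwise, let $\mathcal N\subset R^n$ be the annihilator of $X_1,\dots,X_j$. It has rank $r+3$ and contains $Q_0,\dots,Q_{r+1},Q',Q''$. Complete $Q_0,\dots,Q_{r+1}$ to a basis of $\mathcal N$ by a vector $P$. By (12), the vectors $Q_{r+2},\dots,Q_{n-2}$ give a basis of $R^n/\mathcal N$. Hence $H(P)\in k^*$.

The coefficients of $P$ in $Q'$ and $Q''$ are therefore constant multiples of $W$ and $W'$. Both are divisible by $y^{p-3}$. So $y^{p-3}$ divides $N_r\wedge Q'\wedge Q''$, which is non-zero of degree at most $\lambda[r+1]+2\lambda$. This proves (13). In particular $2u<\lambda[r+1]$.

By (12), the $j+2$ vectors $X',X_1,\dots,X_{j+1}$ annihilate $Q_1,\dots,Q_{r+1}$. As $(j+2)+(r+1)=n$, their exterior product is a polynomial multiple of the dual of $Q_1\wedge\dots\wedge Q_{r+1}$, which is primitive of degree $p\lambda[r+1]$. But their exterior product has degree at most
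$$[j+2]\deg X\le2pu<p\lambda[r+1].$$
So it vanishes, and $X'=\sum_{i=1}^{j+1}b_iX_i$ with $b_i\in K$.

Pairing successively with $Q_{r+2},\dots,Q_{n-1}$ and using (12) shows that $b_i\in R$. The leading vectors of the $X_i$ are independent, so a non-zero combination of this kind has degree at least $p\deg X$. Hence $X'=0$.

**Step 7. End of the proof.** The vector $Z$ is balanced. By (10) and (11),
$$Z\cdot Q=1,\qquad Z_i\cdot Q=0\quad(1\le i\le n-2),\qquad Z_{n-1}\cdot Q=(-1)^ny^{p-1}.$$
By (1), these equations say that $Q=(a_1-y^{p-1}a)/D$. Proposition 2.1 now gives
$$yW\sim H\cdot(yQ)'=\kappa\,H\cdot a_1=\kappa\,y^{p-1}H\cdot a=\pm\kappa\,y^{p-1}.$$
By (11), $\kappa\in k^*$.

The forms $Q^*dz/\Delta(Q)$ and $\omega(Z,y)=\pm\kappa\,Q^*dz/\Delta(Q)$ both have residues in $\mathbb F_p^n$, so $\kappa\in\mathbb F_p^*$. Replacing $y$ by $y/\kappa$ leaves $Q$ unchanged and gives $(*)$. The pair $(Z,y)$ is then admissible, and $\Omega(Z,y)$ is the given space. $\square$

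### 2.3. Elementary spaces

*Proof of Theorem 0.3.* In $(**)$, put $d=\deg X$. Then $\deg y=p[n]d+j$, where $j=1$ if $\deg b\le[n]d$, and $j=p(\deg b-[n]d)$ otherwise. Theorem 0.1(1) gives the stated value of $\lambda$.

We show that every $(d,j)$ occurs. For $d=0$ there is no condition on $b$. For $d\ge1$, choose $c\in k^n$ with $\mathbb F_p$-independent coordinates. The numbers $(v\cdot c)^{p-1}$ are distinct for distinct lines $\mathbb F_pv$. Choose $P\in R$ of degree $d$ and unramified over these numbers. Then $X=c_1-Pc$ is balanced of degree $d$, and $\Delta(X)$ is squarefree.

At a root $x$ of $\Delta(X)$ we have $X^*(x)=\epsilon_xv_x$, with $\epsilon_x\in k^*$ and $v_x\in\mathbb F_p^n\setminus\{0\}$. The congruence in $(**)$ says that $b(x)\in\epsilon_x\mathbb F_p^*$ at these $[n]d$ points. By interpolation, $b$ can be chosen of degree $<[n]d$, or of any degree $>[n]d$.

Finally, put $\theta=p^n-p^{n-1}-1$, so that $\theta\equiv-1\pmod{p-1}$. Every integer greater than $(p-2)\theta$ can be written $(p-1)i+\theta d$ with $i\ge1$ and $0\le d\le p-2$. Apply this to $(m+1)/p^n\ge p^{n+1}$ and take $j=pi$. $\square$

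*Proof of Theorem 0.2.* By Theorem 0.1, the space is $\Omega(Z,y)$ for an admissible pair.

(1) By induction, it suffices to show that a hyperplane of any such $\Omega(Z,y)$ of dimension $n\ge3$ is elementary. After acting by $\mathrm{SL}_n(\mathbb F_p)$, we may assume that the hyperplane is spanned by the first $n-1$ coordinates of $\omega(Z,y)$. A bar will denote deletion of the last coordinate. Let $e=\pm\Delta(\bar Z)$ and $q$ be the last coordinates of $a$ and $Q$.

The vector $a_1-e^{p-1}a$ has last coordinate $0$. It is orthogonal to $Z_1,\dots,Z_{n-2}$, and its product with $Z$ is $D$. So its first $n-1$ coordinates form $\pm(D/e)(\bar Z_1)^*$. Also $y^p-e^{p-1}y=-(D/e)\,yq$. Taking the product over the last coordinate of $v$ gives
$$\prod(y-v\cdot a)=-\frac De\,\big(yq\pm\bar v\cdot(\bar Z_1)^*\big).$$
The factor $D/e$ contributes nothing to $\omega$, because $\sum\bar v=0$. The hyperplane is therefore $\Omega(\bar Z_1,\pm yq)$, for either sign.

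By Proposition 2.1, $(yq)'=e^p=\pm\Delta(\bar Z_1)$. So $(*)$ holds for one choice of sign. By Remark 2.2 that pair is admissible, and it is elementary.

(2) If $E\ne0$, then $\delta\ge1$, and (5) gives $\lambda>(p^{n-1}-p^{n-2}-1)\delta$. This contradicts the hypothesis on $\lambda$. So $E=0$, which means that $Z'$ lies in the $K$-span of $Z_0,\dots,Z_{n-2}$.

The vector $a$ is primitive because $Q^*\cdot a=\pm1$, so $Z'$ lies in their $R$-span. Comparing degrees gives $Z'=0$. The space is elementary, and the bound on $\lambda$ forces $d=0$ in Theorem 0.3.

Thus $a$ is constant and $y'\in k^*$. The space is the pull-back by $y$ of the standard space given by $\sum_v v\,dz/(z-v\cdot a)$. The list of values of $\lambda$ is the case $d=0$ of Theorem 0.3. $\square$

### 2.4. Application to the lifting problem

Say that a $(\mathbb Z/p\mathbb Z)^n$-extension of $k[[t]]$ has *conductor* $m+1$ if all its subextensions of degree $p$ do. An $L_{m+1,n}$ exists if and only if some extension of conductor $m+1$ lifts to characteristic $0$ with equidistant branch locus. This is proved in [Pa, §§2.4.1–2.4.2], building on [GM] and [Ma]; see also the introduction of [MPT]. Theorems 0.2 and 0.3 therefore give the following.

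**Theorem 2.3.**

1. *Let $p$ be odd and $n\ge2$. If $p^n$ divides $m+1$ and $m+1\ge p^{2n+1}$, then some $(\mathbb Z/p\mathbb Z)^n$-extension of conductor $m+1$ has an equidistant lifting.*
2. *Let $p\ge83$, $n\ge4$ and $m+1<(p-1)p^{2n-3}$. Some $(\mathbb Z/p\mathbb Z)^n$-extension of conductor $m+1$ has an equidistant lifting if and only if $m+1=(p-1)p^{n-1}$ or $(p-1)p^n$ divides $m+1$.*
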